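\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\CC}{\mathbf{C}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ind}{\operatorname{Ind}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\title[Prescribing the singularities of $k$-differentials]{A short proof of the realization theorem for $k$-differentials with prescribed singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{$k$-differential, flat surface, stratum, residue}

\begin{document}
\maketitle

\section*{Abstract}
For $k\geq3$, Gendron and Tahar determined which orders and $k$-residues occur together on a primitive $k$-differential. We give a short proof of their whole classification, including the sporadic exceptions in genus zero and the refinements by rotation number and by parity. We reduce the problem to spheres having two or three singularities besides the poles that carry residues, and to a few explicit tori. The proof uses neither the resonance stratification, nor degenerations to nodal curves, nor the cases $k=1,2$.

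\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A \emph{$k$-differential} on a compact Riemann surface $X$ of genus $g$ is a nonzero meromorphic section of $K_X^{\otimes k}$. It is \emph{primitive} when it is not a power of a differential of lower degree. Its germ at a point is determined by its order and, at a pole of order divisible by $k$, by its \emph{$k$-residue}, the $k$-th power of the residue of a local $k$-th root. This raises the following question.
\begin{center}
\emph{Which collections of germs come from a primitive $k$-differential?}
\end{center}

Gendron and Tahar answered it in \cite{GT21} for $k=1$, and in the 106-page article \cite{GT25} for $k\geq3$. The fibers of the residue map have since been studied in \cite{CGPT25,CMST26}. The first of these papers counts the finite fibers by an alternating sum. Its authors point out that locating the empty fibers from this sum leads to delicate combinatorial identities. We know of no other proof of the classification of \cite{GT25}, and we give a simpler one here. The theorems below are those of \cite{GT25}. Throughout, $k\geq3$.

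\subsection{Definitions}
Let $\mu$ be a partition of $k(2g-2)$ into nonzero integers. The stratum $\Omega^k\mathcal M_g(\mu)$ consists of the primitive $k$-differentials with these orders. A singularity is a \emph{zero} if its order is $>-k$, and a \emph{pole} otherwise. It is \emph{divisible} if $k$ divides its order. The divisible poles are $P_1,\dots,P_{p+s}$, of orders $-k\ell_j$, where
\[\ell_1\geq\dots\geq\ell_p\geq2,\qquad \ell_{p+1}=\dots=\ell_{p+s}=1.\]
All other singularities, that is, the zeros and the nondivisible poles, are called \emph{free}. The \emph{residue map} sends a differential to its tuple of $k$-residues $R\in\CC^p\times(\CC^*)^s$.

\subsection{Genus at least one}
The rotation number $\rho$ and the parity are recalled in Section~\ref{sec:comp}.

\begin{thm}\label{thm:one}
The residue map is surjective on every connected component of $\Omega^k\mathcal M_1(\mu)$, with two exceptions. These are the component $\rho=1$ of $\Omega^3\mathcal M_1(6,-6)$ and the component $\rho=2$ of $\Omega^3\mathcal M_1(12,-6,-6)$. On each of them the image is the complement of the origin.
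\end{thm}

\begin{thm}\label{thm:two}
If $g\geq2$ and $\mu$ contains a pole, the residue map of $\Omega^k\mathcal M_g(\mu)$ is surjective. When the parity is defined, the map is surjective on the locus of each parity that occurs.
\end{thm}

\begin{thm}\label{thm:finite}
If $g\geq1$ and $\mu$ contains no pole, then $\Omega^k\mathcal M_g(\mu)$ is empty exactly when $g=1$ and $\mu=\emptyset$ or $\mu=(1,-1)$.
\end{thm}

\subsection{Genus zero}
On the sphere, $\prod(z-z_i)^{m_i}dz^k$ is primitive exactly when $\gcd(\mu,k)=1$. The next statement gathers Theorems 1.4, 1.5 and 1.6 of \cite{GT25}. We write $[1]^s$ for $s$ entries equal to $1$.

\begin{thm}\label{thm:zero}
Let $g=0$ and $\gcd(\mu,k)=1$. A tuple $R$ lies outside the image of the residue map in exactly the following two cases.
\begin{enumerate}
\item[(i)] We have $s=0$ and $R=0$, exactly two singularities are nondivisible, and the orders of the divisible zeros add up to less than $kp$.
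\item[(ii)] We have $\mu=(a_1,a_2,-k,\dots,-k)$ and, up to permutations and to scaling of $R$, the data appear in the following table.
\end{enumerate}
\[
\begin{array}{c|c|c|c||c|c|c|c}
k&(a_1,a_2)&R&\text{type}&k&(a_1,a_2)&R&\text{type}\\\hline
\text{any}&(1,-1)&(1,(-1)^k)&(1,1)&4&(5,-1)&(1,1,-4)&(2,1)\\
3&(4,-1)&[1]^3&(2,1)&4&(9,-1)&[1]^4&(3,1)\\
3&(1,2)&[1]^3&(1,2)&4&(5,3)&[1]^4&(2,2)\\
3&(4,2)&(1,1,-1,-1)&(2,2)&4&(13,3)&[1]^6&(4,2)\\
3&(7,2)&([1]^4,-1)&(3,2)&6&(7,-1)&[1]^3&(2,1)\\
3&(10,2)&[1]^6&(4,2)&6&(13,-1)&[1]^4&(3,1)\\
3&(7,5)&[1]^6&(3,3)&&&&
\end{array}
\]
\end{thm}
The type, defined in \eqref{eq:type}, is another way of recording $(a_1,a_2)$.

\subsection{Organization of the paper}
The proof is shorter for four reasons.
\begin{enumerate}
\item On the sphere, free singularities can be collided regardless of their orders. This leaves three of them when $R=0$ and two when $R\neq0$.
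\item For two zeros and poles of order $-k$, two geometric criteria (Lemmas~\ref{lem:A} and~\ref{lem:B}) apply to every $k$. They replace the resonance analysis and the separate constructions of \cite[\S\S2.4, 5.2, 5.3]{GT25}.
\item The roots of each sporadic tuple are the sides of a convex polygon. With more free singularities, these tuples are therefore covered by the case $R=0$.
\item Apart from one residueless case, genus one follows from genus zero by adding a handle. Higher genus follows from genus one by filling poles with tori.
\end{enumerate}

Many of the tools are borrowed. The pieces of Section~\ref{sec:pieces} and the two half-plane model of Section~\ref{sec:high} are variants of the polar domains of \cite{Boi15,GT25}. The handle is that of \cite{KZ03}. From \cite{GT25} we take the insertion of slit planes, the exactness obstruction, the two operations of Section~\ref{sec:ops}, and the idea of choosing roots with a small sum. We also take from it the use of lattices and the removal of corner triangles (see \cite{IKRSS13} for a related obstruction), the torus obtained from a bent slit, and the filling of poles by tori.

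All the facts we need about these tools are proved below, and no statement of \cite{GT25} is assumed. The results we quote are the local normal forms, period coordinates, and the facts on components stated in Section~\ref{sec:comp}.

Section~\ref{sec:tools} sets up the tools. Sections~\ref{sec:res0}, \ref{sec:high} and~\ref{sec:simple} treat genus zero. Section~\ref{sec:genus} treats positive genus.

\subsection{Conventions}
Let $U_k$ be the group of $k$-th roots of unity and $\eps=e^{2\pi i/k}$. The \emph{root} $r_j$ of $P_j$ is the period of a $k$-th root of the differential along a small clockwise loop. It is defined up to $U_k$, and we choose representatives freely. We normalize $R_j=r_j^k$. This is harmless because the image of the residue map is invariant under scaling. Differentials in intermediate steps need not be primitive.

\section{Toolbox}\label{sec:tools}

\subsection{Flat surfaces}
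We use the usual dictionary \cite[\S\S2--3]{BCGGM19}. A $k$-differential is a flat surface whose changes of charts have linear part in $U_k$. It is primitive when its linear holonomy is all of $U_k$. A zero of order $a$ has angle $2\pi(a+k)/k$. An end made of half-strips and of sectors of total angle $\Theta\geq0$ is a pole of order $-k-k\Theta/2\pi$. A divisible pole of order $-a-2k$ with zero residue is locally isomorphic to the point at infinity of $z^adz^k$.

On the sphere, the holonomy is generated by loops around the singularities, and Gauss--Bonnet determines one order from the others. So we never need to compute the last angle. If a surface has only two zeros, a shortest path between them is a saddle connection.

\subsection{Elementary pieces}\label{sec:pieces}
A \emph{monogon} or \emph{bigon} is a flat disc with one or two geodesic sides, whose only interior singularity is a pole.

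\begin{lem}\label{lem:pieces}
Let $c\geq k$ be an integer. The following exist, with a pole of order $-c$ and arbitrary side lengths: a monogon of angle $2\pi c/k-\pi$, and a bigon with any two positive angles of sum $2\pi c/k$.
\end{lem}
\begin{proof}
If all angles are at least $\pi$, erect a perpendicular half-strip on each side. Then fill each vertex of angle $\varphi$ with a sector of angle $\varphi-\pi$. If a bigon is to have an angle $\varphi<\pi$, take the triangle with this angle between the two given sides, and glue a monogon to its third side.
\end{proof}

Suppose $k\mid c$. A monogon lying to the right of a vector $u$ has root $u$. For $c=k$ it is a half-cylinder. We speak of a bigon $(v,w)$ when its sides, oriented away from the first vertex, are the vectors $v,w$, and its first angle runs counterclockwise from $v$ to $w$. Its root is $w-v$. Its first angle can be any determination of $\arg(w/v)$ in $(0,2\pi c/k)$.

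\subsection{Three surgeries}
\emph{Adding a plane.} Slit the surface along an embedded ray from a zero to a pole of order $<-k$, and glue in a plane slit along a ray. The order of the zero increases by $k$ and that of the pole decreases by $k$.

\smallskip
\emph{Grafting.} Call a simple polygonal arc between zeros \emph{good} if its development in $\CC$ is injective. Its two ends may be the same zero. Saddle connections are good. For integers $\tau,\tau'\geq1$, consider the sphere with the form $dF=t^{\tau-1}(1-t)^{\tau'-1}dt$. The segment $[0,1]$ is a geodesic between points of angles $2\pi\tau$ and $2\pi\tau'$. A simple plane arc from $F(0)$ to $F(1)$ is isotopic to a segment, so it lifts under $F$ to an arc from $0$ to $1$. After scaling, this sphere thus contains a copy of any given good arc.

Slit both surfaces along the arc and glue them crosswise. This adds $2\pi\tau$ and $2\pi\tau'$ to the angles at the ends, and creates a pole of order $-k(\tau+\tau')$ with zero residue. The genus and the other residues do not change. The lips of the slit are good arcs, so the graft can be repeated.

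\smallskip
\emph{Transplanting.} Let $X$ have a point of order $a>-k$, and let $Y$ have a divisible pole of order $-a-2k$ with zero residue. Scale one of the surfaces so that $Y$ is very small compared with $X$. By the normal forms, we may replace a disc around the point of $X$ by the complement of a neighborhood of the pole of $Y$. The genera add, and the other singularities are untouched.

\subsection{Separating singularities}
\begin{lem}\label{lem:sep}
Let $\xi$ be a $k$-differential of genus $0$ or $1$ with nontrivial holonomy. Let $z$ be a free singularity of order $a\neq0$, and let $a=a_1+\dots+a_t$ with $a_i\in\ZZ$. There are arbitrarily small deformations of $\xi$ in which $z$ is replaced by distinct points of orders $a_i$, while the other singularities keep their orders and residues.
\end{lem}
\begin{proof}
Write $\xi$ as a power of a primitive differential, with canonical cover $\widehat X$, poles $\widehat P$ and zeros $\widehat Z$. By \cite[Corollary~2.3]{BCGGM19}, the periods on one nontrivial eigenspace of the deck group in $H_1(\widehat X\setminus\widehat P,\widehat Z;\CC)$ are local coordinates on the stratum. The only relation between the loops around $\widehat P$ is their sum, which is invariant. So the divisible poles give independent classes in this eigenspace, and $(r_j)$ is a submersion on the stratum.

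Now replace $z$ by $t$ points of orders $a_i$, which are allowed to coincide. The nearby differentials are parametrized by a scalar, the positions of the singularities and, in genus one, the modulus. In genus one these satisfy the linear relation of Abel's theorem. As $a\neq0$, the $t-1$ differences between the new points are part of a system of coordinates on this manifold. The $r_j$ are holomorphic, and are submersive in the remaining coordinates. The implicit function theorem lets us give the differences any small values while keeping the $r_j$ fixed.
\end{proof}

\section{All residues vanish in genus zero}\label{sec:res0}

In this section $s=0$, $p\geq1$ and $R=0$.

\subsection{Obstruction}
\begin{lem}\label{lem:obs}
If exactly two singularities are nondivisible and all residues vanish, then the orders of the divisible zeros add up to at least $kp$.
\end{lem}
\begin{proof}
Put the two points, of orders $m_1,m_2$, at $0$ and $\infty$. The developing map $F$ is locally meromorphic on $\CC^*$. Its monodromy is a nontrivial rotation, which we center at $0$. Then $F^k$ is rational. It has order $m_i+k$ at the two points, order $k-k\ell_j$ at $P_j$, and no other pole. Hence $m_1+m_2+2k+kp-k\sum\ell_j\leq0$, which is the claim.
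\end{proof}

\subsection{Constructions}
\begin{prop}\label{prop:res0}
If $\gcd(\mu,k)=1$ and we are not in case (i) of Theorem~\ref{thm:zero}, then $R=0$ is realized.
\end{prop}
\begin{proof}
We first reduce to three free singularities $z_1,z_2,z_3$, of orders $m_1,m_2,m_3$, using Lemma~\ref{lem:sep}. If exactly two singularities are nondivisible, collide the divisible zeros into $z_3$, so that $m_3\geq kp$. Otherwise, some two nondivisible orders have a nondivisible sum. Indeed, if not, they would all be congruent to $k/2$, contrary to $\gcd(\mu,k)=1$. Keep these two and collide the other free singularities. All three orders are then nondivisible, and we label them so that $m_3$ is the largest.

In both cases $z_3$ is a zero. If $z_i$ is a zero, write its angle as $A_i=\alpha_i+2\pi l_i$ with $0<\alpha_i\leq2\pi$. If it is a pole, put $l_i=0$. Then $l_3\geq p$ if $z_3$ is divisible, and $l_3\geq l_1,l_2$ if it is not.

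\smallskip
\emph{Case 1: $l_1+l_2<p$.} For $p-l_1-l_2$ of the $P_j$, take a bigon $(1,1)$ with angles $2\pi$ and $2\pi(\ell_j-1)$. Stack these bigons side to side. Two sides remain, and we close the $i$-th one as follows.

If $z_i$ is a pole, glue a monogon containing it. If $z_i$ is a zero, the side is the base of a half-strip. Replace this base by two equal segments with interior angle $\alpha_i<2\pi$, and glue them to each other. Along the resulting saddle connection graft $l_i$ further poles, each adding $2\pi$ at $z_i$. The vertices of the bigons become the single point $z_3$.

\smallskip
\emph{Case 2: $l_1+l_2\geq p$ and one $z_i$, say $z_2$, is a pole.} Then $l_1,l_3\geq p$. Put $t=\min(l_1,\sum(\ell_j-1))$, and write $t=\sum\tau_j$ with $1\leq\tau_j<\ell_j$. Glue cyclically the $p$ bigons $(1,1)$ with first angles $2\pi\tau_j$ and one bigon containing $z_2$, with first angle $A_1-2\pi t>0$. The last bigon exists, because either its first angle is $\alpha_1<2\pi$ or its second angle is $A_3-2\pi p>0$.

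\smallskip
\emph{Case 3: $l_1+l_2\geq p$ and all $z_i$ are zeros.} Assume $l_1\leq l_2$. Since $\sum A_i=2\pi(1+\sum\ell_j)$, the sum $\sum\alpha_i$ is $2\pi$ or $4\pi$. We start from a sphere with one residueless pole of order $-2k$ and with angles $\alpha_i+2\pi b_i$.
\begin{itemize}
\item If $\sum\alpha_i=2\pi$, double the triangle with angles $\alpha_i/2$ and graft a plane along $z_2z_3$. Here $b=(0,1,1)$. The slit extends to rays from $z_2$ and $z_3$. A ray from $z_1$ enters the plane through one lip, and the other lip is a good arc $z_2z_3$.
\item If $\sum\alpha_i=4\pi$, remove from $\CC$ the kite with vertices $\pm1$, $z_1=-i\cot(\alpha_1/2)$ and $z_2=i\cot(\alpha_2/2)$. Glue the two sides at $z_1$ together, and likewise at $z_2$. Here $b=(0,0,1)$. There are rays going up from $z_1$, down from $z_2$ and left from $-1$. If $z_3$ is divisible, the kite is reduced to a slit. Otherwise an arc running close to its right half is a good arc $z_1z_2$.
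\end{itemize}
In both cases we have a ray from each zero to the pole, good arcs $z_1z_3$ and $z_2z_3$, and a good arc $z_1z_2$ unless $z_3$ is divisible. They have disjoint interiors.

We still have to add $2\pi x_i$ at $z_i$, where $x_i=l_i-b_i\geq0$. We graft $P_2,\dots,P_p$ one at a time, decreasing the $x_i$ accordingly and keeping them nonnegative. When $q$ poles are left, we maintain
\begin{equation}\label{eq:inv}
x_1+x_2\geq q,\qquad\text{and either } x_3\geq q\ \text{ or }\ x_1,x_2\leq q.
\end{equation}
This holds for $q=p-1$, with $x_3\geq q$ if $z_3$ is divisible. Let $q\geq1$, and let the next pole have order $-k\ell$. The sum $N=x_1+x_2+x_3$ equals $\ell_1-2$ plus the sum of the remaining $\ell_j$. As $\ell_1\geq\ell$, we get $N\geq2(q+\ell-2)$.

Suppose $x_3\geq q$, and say $x_2\geq x_1$. Graft along $z_2z_3$, with $\tau+\tau'=\ell$ and
\[1\leq\tau\leq\min(x_2,\,x_1+x_2-q+1),\qquad 1\leq\tau'\leq x_3-q+1.\]
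This is possible since $x_2+x_3>N/2\geq q+\ell-2$ and $N-2q+2\geq\ell$. The first alternative of \eqref{eq:inv} persists.

Suppose $x_3<q$, so that $z_3$ is nondivisible. Then $x_1+x_2\geq q-1+\ell$, and $x_1,x_2\leq q$ forces $x_1,x_2\geq1$. Graft along $z_1z_2$ with $\tau\leq x_1$ and $\tau'\leq x_2$. The second alternative persists.

At the end $N=\ell_1-2$. Adding $x_i$ planes along the ray from $z_i$ turns the initial pole into $P_1$.
\end{proof}

\section{A pole of order less than $-k$ in genus zero}\label{sec:high}

In this section $R\neq0$, and there are exactly two free singularities $z_1,z_2$, whose orders are not multiples of $k/2$. At least one of them is a zero. If both are, we label them so that their angles are
\begin{equation}\label{eq:type}
\theta+2\pi m\quad\text{and}\quad 2\pi n-\theta,\qquad 0<\theta<\pi,\quad m\geq0,\quad n\geq1,\quad m+n=\textstyle\sum\ell_j .
\end{equation}
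We call $(m,n)$ the \emph{type}, and put $\zeta=e^{i\theta}\in U_k$.

\begin{lem}\label{lem:m0}
If one $z_i$ is a pole, or if $m=0$, then every $R\neq0$ is realized.
\end{lem}
\begin{proof}
Choose the nonzero roots in an open half-plane, and not all parallel if there are several. With the opposite of their sum, they are the sides of a convex polygon, reduced to a segment if there is only one. Glue to each side $r_j$ a monogon containing $P_j$.

If one $z_i$ is a pole, close the last side with a monogon containing it. If $m=0$, close it with an isosceles triangle of apex angle $\theta$, whose equal sides are glued together. Finally, graft the poles with zero residue along this last side.
\end{proof}

\begin{prop}\label{prop:high}
If some pole has order $<-k$, then every $R\neq0$ is realized.
\end{prop}
\begin{proof}
By Lemma~\ref{lem:m0}, we may assume that both $z_i$ are zeros, that $m\geq1$ and that $\ell_1\geq2$.

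We remove the poles $P_j$ with $j\geq2$ and $R_j=0$ by induction. If $n\geq2$, write $\ell_j=\tau+\tau'$ with $1\leq\tau\leq m$ and $1\leq\tau'<n$. Then graft $P_j$ along a saddle connection $z_1z_2$ of a surface of type $(m-\tau,n-\tau')$. If $n=1$, start from type $(m-\ell_j,1)$ and graft along a loop at $z_1$ that closely surrounds such a saddle connection. This loop is good because the angle at $z_2$ is less than $2\pi$.

So let $r_j\neq0$ for $j\geq2$. Choose roots with nonzero sum $\sigma$, and put $v_0=\sigma/(\zeta-1)$. Take a maximal set $I\subset\{2,\dots,p+s\}$ such that $\tau=m-\sum_I\ell_j$ is positive. Then either $\tau<\ell_1$, or $\tau=\ell_1=\ell_h$ for some $h\geq2$ outside $I$.

\smallskip
\emph{A piece with two sides.} Let $v,w$ be nonzero vectors that do not point in opposite directions. Rotate the plane so that both have positive real part and no $r_j$ with $j\geq2$ is vertical. Draw the graph of a function made of a horizontal ray, the segment $v$ and another horizontal ray. Draw a second graph with $w$ in place of $v$.

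For each $j\geq2$, insert the segment $r_j$ in the first graph if $\operatorname{Re}r_j>0$, and the segment $-r_j$ in the second graph otherwise. Place it to the left of $v$ or $w$ if $j\in I$, and to the right if not. Take the region above the first graph and the region below the second. Glue them along the left rays and along the right rays. Close each inserted segment with a monogon containing $P_j$.

The result is a disc with two sides $v,w$. Its poles $P_j$ have roots $r_j$, and it has one more pole, of order $-2k$ and root $w-v-\sum_{j\geq2}r_j$. Its left angle is $\varphi+2\pi\sum_I\ell_j$, where
\[\varphi=2\pi+\arg(w/v)\in(\pi,3\pi).\]
We turn the extra pole into $P_1$ by adding $\ell_1-2$ planes along the horizontal rays.

\smallskip
\emph{Closing up.} If $\tau<\ell_1$, take $(v,w)=(v_0,\zeta v_0)$, add $\tau-1$ of the planes on the left, and glue the two sides together.

If $\tau=\ell_1=\ell_h$, omit $P_h$ from the piece and add all the planes on the right. Take $(v,w)=(v_0,\zeta v_0-r_h)$ or $(v_0+r_h,\zeta v_0)$. One of these pairs is admissible. Otherwise $\zeta v_0-r_h=-tv_0$ and $v_0+r_h=-t'\zeta v_0$ with $t,t'\geq0$, and adding these equations shows that $\zeta$ is real. Complete the piece with a bigon $(\zeta v_0-r_h,\zeta v_0)$ or $(v_0,v_0+r_h)$ respectively, containing $P_h$. Give this bigon the first angle $\theta+2\pi\ell_h-\varphi\in(0,2\pi\ell_h)$.

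In both cases every $P_j$ has root $r_j$, and the left vertex has angle $\theta+2\pi m$.
\end{proof}

\section{The poles are of order $-k$ in genus zero}\label{sec:simple}

Until Section~\ref{sec:end0}, the stratum is $\Omega^k\mathcal M_0(a_1,a_2,-k,\dots,-k)$ with $\gcd(a_1,k)=1$. It has type $(m,n)$ with $m+n=s$. Note that $\theta=2\pi/k$ when $k\in\{3,4,6\}$.

\subsection{Two operations}\label{sec:ops}
A pole \emph{touches} a zero if that zero lies on the boundary of its maximal half-cylinder. The half-cylinder then occupies an angle of at least $\pi$ at that zero. Every pole touches some zero. In a bigon of Lemma~\ref{lem:pieces} with $c=k$, the pole touches each vertex of angle $\geq\pi$.

A \emph{merge} replaces two roots by $x+y$, where $x,y$ are representatives with $x+y\neq0$ and $y/x\notin\RR_{>0}$. We write $M\to M'$ if the family $M'$ is obtained from $M$ by merges.

\begin{lem}\label{lem:ops}
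\begin{enumerate}
\item[(a)] \emph{Splitting.} If $M\to S$, a pole of root $S$ touching $z_i$ can be replaced by poles with roots $M$, all touching $z_i$. The angle at the other zero does not change.
\item[(b)] \emph{Inserting a pair.} For any $x\neq0$, one can add a pole of root $x$ touching $z_1$ and a pole of root $-x$ touching $z_2$. This adds $(1,1)$ to the type.
\end{enumerate}
\end{lem}
\begin{proof}
(a) It suffices to treat $S=x+y$. If $x,y$ are not parallel, remove the half-cylinder. Glue in the triangle with sides $x,y,-S$, with the ends of the last side at $z_i$. Then attach half-cylinders to $x$ and $y$. If $x,y$ point in opposite directions, say $|x|>|y|$. Slit the half-cylinder along a ray from $z_i$, insert a half-strip of width $|y|$, and attach a half-cylinder to its base. The other half-cylinders are unaffected.

(b) Slit a saddle connection $v$ from $z_1$ to $z_2$. Choose the representative $x$ with $\operatorname{Im}(x/v)<0$, and insert the bigons $(v,v+x)$ and $(v+x,v)$.
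\end{proof}

\subsection{Sporadic cases}
\begin{prop}\label{prop:spor}
No entry of the table in Theorem~\ref{thm:zero} is realized.
\end{prop}
\begin{proof}
For the first entry, we could truncate the two half-cylinders and glue them together. This would give an elliptic function with a single simple pole.

Splitting reduces the other entries to those with $R=[1]^s$. For $k=4$, split the root $1+i$ of $-4$ into $(1,1)$, which gives type $(3,1)$ or $(2,2)$. For $([1]^4,-1)$, split $-1=\eps+\eps^2$, which gives type $(4,2)$ or $(3,3)$. For $(1,1,-1,-1)$, the angle at $z_2$ is less than $4\pi$, so some pole touches $z_1$. Splitting it gives $\pm([1]^4,-1)$ in type $(3,2)$.

\smallskip
\emph{A tiling.} Let $R=[1]^s$ and let $\Lambda$ be the lattice $\ZZ[\eps]$. Cutting along a saddle connection $v$ from $z_1$ to $z_2$ gives $(\eps-1)v=\sum r_j$ with $r_j\in U_k$. Modulo $(\eps-1)\Lambda$ we have $\sum r_j\equiv s\equiv0$. Indeed $3\mid s$ if $k=3$, $2\mid s$ if $k=4$, and $\eps-1$ is a unit if $k=6$. Hence $v\in\Lambda$.

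The tiling of $\CC$ by unit triangles ($k=3,6$) or unit squares ($k=4$) therefore pulls back to the surface, with the zeros as vertices. Each maximal half-cylinder is bounded by one edge, which is a loop at a zero. Two of them cannot share this edge, since they would make up the whole sphere. The rest of the surface is the \emph{core}. It is a finite union of tiles, and its interior is connected, being the complement in the sphere of one or two disjoint bouquets of discs.

A zero of angle $A$ touched by $j\geq1$ poles gives a boundary component of the core with $j$ edges and $j$ corners. The exterior angles at these corners add up to $2\pi j-A$. The values of $2\pi j-A$ at the two zeros are opposite and nonzero. We work at the zero where this value is positive, and write it as $2\pi T/k$. For some integer $d\geq0$ we have
\begin{equation}\label{eq:T}
(j,T)=(m+1+d,\;k-1+kd)\ \text{ at }z_1,\qquad (j,T)=(n+d,\;1+kd)\ \text{ at }z_2.
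\end{equation}
Let $q_1,\dots,q_j\geq1$ be the numbers of tiles at the corners, in cyclic order. An \emph{ear} is a corner with $q_i=1$.

\smallskip
\emph{Triangles.} Here $\sum(3-q_i)=6T/k$. Two consecutive ears would make the core a single triangle, which is impossible as $k\nmid T$. Removing the triangle at an ear lowers $j$ by one, and preserves $T$ and connectedness. Remove ears until none is left. Then all $q_i\geq2$, so at least $6T/k$ edges remain. If exactly this many remain, all $q_i$ equal $2$. The triangles along the boundary then close up around a single vertex. So the core has no other boundary component, and the original $j$ was $s$.

For $k=6$ this gives $j\geq T$. For $k=3$, the original boundary edges have directions in $U_3$, so the original $q_i$ are odd. There were thus at least $T$ ears, each of which had to be removed, and so $j\geq3T$. In both cases equality forces $j=s$.

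At $z_1$, by \eqref{eq:T}, these inequalities require $m\geq4$ for $k=6$ and $m\geq5$ for $k=3$. No entry satisfies this. At $z_2$, we have $n=1$ for $k=6$ and $n\leq3$ for $k=3$. This forces $d=0$ and equality, so $n=s$, which is false.

\smallskip
\emph{Squares.} Here $\sum(2-q_i)=T$, so $T\leq j$. Since $n\leq2$ and $m\leq4$, either $T=1$ and $j\leq2$, or $T=3$ and $j\leq5$. Three cyclically consecutive ears would make the core a single square, which is impossible as $4\nmid T$. This leaves $(q_i)=(1,2)$ and $(q_i)=(1,1,2,1,2)$.

In the first case, the square at the ear has its other two sides glued together. It is then the whole core, and $s=2$, which is false. In the second case, removing the square at the two adjacent ears leaves $(1,1,1)$, which we have excluded.
\end{proof}

\subsection{Constructions with two zeros}
\begin{lem}\label{lem:A}
Let $S,S'$ be two roots. Suppose that a representative $w=-S/S'$ satisfies
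\[w\neq1,\zeta,\qquad 0\leq\psi:=\arg w\leq\theta,\qquad |w|\leq\frac{\cos(\psi-\theta/2)}{\cos(\theta/2)}.\]
Then $(S,S')$ is realized in type $(1,1)$ with $S$ touching $z_1$. If $|w|\geq1$, then $S'$ also touches $z_1$.
\end{lem}
\begin{proof}
Put $v_0=S'(1-w)/(\zeta-1)$ and $v_1=S'(\zeta-w)/(\zeta-1)$. Then $v_1-v_0=S'$ and $\zeta v_0-v_1=S$. Glue the bigons $(v_0,v_1)$ and $(v_1,\zeta v_0)$ cyclically.

The first bigon has first angle $\varphi=\arg\frac{\zeta-w}{1-w}\in(0,2\pi)$. The hypothesis places $w$ inside the circle through $0,1,\zeta$, or on its open arc from $1$ to $\zeta$ that avoids $0$. By the inscribed angle theorem, $\theta<\varphi\leq\pi+\theta$. So the second bigon has first angle $\theta+2\pi-\varphi\in[\pi,2\pi)$. If $|w|\geq1$, then $w$ lies beyond the chord $[1,\zeta]$, and $\varphi>\pi$.
\end{proof}

\begin{lem}\label{lem:B}
Let $n\geq2$ and $|y_1|,\dots,|y_n|\geq1$. If
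\[0<|S|<H:=(n-1)\cos(\theta/2)+\cos(\pi/k),\]
then $(S,y_1,\dots,y_n)$ is realized in type $(1,n)$ with $S$ touching $z_1$.
\end{lem}
\begin{proof}
Rotate so that $y_1>0$. Choose the other $y_j$ with arguments in $[\frac\theta2-\frac\pi k,\frac\theta2+\frac\pi k)\subset[0,\theta)$, and order them by increasing argument. Put $y_{j+n}=\zeta y_j$ and
\[V_{j-1}=\frac{y_j+\dots+y_{j+n-1}}{\zeta-1},\qquad\text{so that}\qquad V_j-V_{j-1}=y_j,\quad V_n=\zeta V_0.\]
The origin lies to the left of the line $V_{j-1}V_j$, at distance
\begin{equation}\label{eq:dist}
\frac1{|\zeta-1|}\sum_{h=j}^{j+n-1}|y_h|\cos\Bigl(\frac\theta2-\arg\frac{y_h}{y_j}\Bigr)\ \geq\ \frac H{|\zeta-1|}.
\end{equation}
Indeed, all the arguments in the sum lie in $[0,\theta]$. One of them is within $\pi/k$ of $\theta/2$: take $h=2$ if $j=1$, and $h=n+1$ otherwise.

The triangles $0V_{j-1}V_j$, for $1\leq j\leq n$, are thus positively oriented. Their angles at $0$ add up to the turning from $y_1$ to $y_{n+1}$, which is $\theta$. Gluing $0V_0$ to $0V_n$ gives a piece of a cone of angle $\theta$. It contains the open disc of radius $H/|\zeta-1|$ about the apex.

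Let $Q=S/(1-\zeta)$, with the representative of $S$ chosen so that $Q$ lies in the sector from $V_0$ to $V_n$. Remove from the cone the isosceles triangle $0,Q,\zeta Q$. Attach half-cylinders to its base and to the sides $y_j$. The point $Q$ becomes a zero of angle $\theta+2\pi$.
\end{proof}

Two roots $x,y$ are \emph{opposite} if $x^k=(-y)^k$.

\begin{cor}\label{cor:m1}
If $0<|S|\leq|y_j|$ for all $j$, then $(S,y_1,\dots,y_n)$ is realized in type $(1,n)$ with $S$ touching $z_1$, except in two cases:
\begin{itemize}
\item $n=1$, $\theta=2\pi/k$, and $S$ is opposite to $y_1$;
\item $n=2$, $k=3$, and $S^3=y_1^3=y_2^3$.
\end{itemize}
\end{cor}
\begin{proof}
For $n=1$, apply Lemma~\ref{lem:A} with $0<\psi\leq2\pi/k$. For $n\geq2$, scale so that $|S|=1$. Since $\theta\leq\pi-\pi/k$, we have $H\geq\sin\frac\pi{2k}+1-2\sin^2\frac\pi{2k}\geq1$, and $H>1$ unless $(k,n)=(3,2)$.

In that last case, \eqref{eq:dist} is still strict unless $y_1=y_2=1$. Then $V_1$ is the only point of the boundary at distance $|Q|$ from the apex. The construction works unless $Q=V_1$, which means $S=\zeta^2$.
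\end{proof}

It remains to merge the $m$ smallest roots into one root $S$ to which the corollary applies. Call a root \emph{short} if its modulus is $<1$, and a \emph{sign} if it is represented by $1$ or $-1$. For even $k$, the two signs are the same root. Put $\lambda=|\eps-1|$, so that $\lambda>1$ exactly when $k\leq5$. We use four rules.
\begin{enumerate}
\item[(M1)] If $|x|\leq|y|$ and $x,y$ are not opposite, they have a merge of modulus $<|y|$, unless $k=3$ and $x^3=y^3$. To see this, choose $x$ within an angle $\pi/k\leq\pi/3$ of $-y$. In particular, a short root can absorb roots of modulus $1$ and stay short.
\item[(M2)] We have $(x,-x)\to\pm(\eps-1)x$, with either sign, since $\eps^{-1}-1=-\eps^{-1}(\eps-1)$.
\item[(M3)] If $0<|u|<\lambda$ and $u$ is not a sign, then $u$ has a short merge with a sign $e$. To see this, choose $u$ within an angle $\delta$ of $-e$, where $\delta=\pi/6$ for $k=3$ and $\delta=\pi/k$ otherwise. Then use $\lambda\leq2\cos\delta$.
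\item[(M4)] We have $(x,x)\to-x$ for $k=3$, $(x,x,x)\to x$ for $k=4$, and $(x,x)\to x$ for $k=6$.
\end{enumerate}

\begin{lem}\label{lem:merge}
Let $M$ be a family of at least two roots of modulus $\leq1$, one of which is $1$. One of the following holds.
\begin{enumerate}
\item[(a)] $M$ merges to one short root.
\item[(b)] $k\in\{3,4\}$ and $M\to(x,-x,1)$ with $x=1/(\eps-1)$.
\item[(c)] $k\leq6$ and $M$ consists of signs. If $k=5$, then $M=(1,-1)$.
\end{enumerate}
\end{lem}
\begin{proof}
Suppose all moduli are $1$. If some pair has a short merge, we get (a) by absorption. Otherwise (M1) and (M2) give (c).

Suppose now that some root is short. Set $1$ aside and absorb the other roots of modulus $1$. Then merge short roots as long as the results are short, using (M4) as well if $k=4$. If one root remains, we get (a). Otherwise the remaining roots are pairwise opposite and $\lambda>1$. So $k\leq5$, and exactly two roots $x,-x$ remain.

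They merge to $\pm u$, where $u=(\eps-1)x$ and $|u|<\lambda$. If $u$ is not a sign, (M3) gives (a). If $u$ is a sign, we get (b) for $k=3,4$. For $k=5$ we get (a), because $(1,1)$ has a short merge.
\end{proof}

\begin{prop}\label{prop:simple}
Every tuple that is not in the table of Theorem~\ref{thm:zero} is realized.
\end{prop}
\begin{proof}
The case $m=0$ is Lemma~\ref{lem:m0} and the case $m=1$ is Corollary~\ref{cor:m1}. Let $m\geq2$. Let $M$ consist of the $m$ roots of smallest modulus, and let $y_1,\dots,y_n$ be the others. Scale so that a largest member of $M$ is $1$.

By splitting, we are done if some $m$ of the roots merge to a root $S$ to which Lemma~\ref{lem:A}, Lemma~\ref{lem:B} or Corollary~\ref{cor:m1} applies. This settles case (a) of Lemma~\ref{lem:merge}.

In case (b) we have $x+1=\eps x$, so $M\to(x,-x)\to\pm1$. The corollary applies to one of the two signs, unless $k=4$, $n=1$ and $y_1$ is a sign. In that case $M\to(1,1)\to1+i$, and Lemma~\ref{lem:A} applies with $w=1+i$. From now on we are in case (c).

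\smallskip
\emph{Some $y_j$ is not a sign.} If $M$ merges to a sign, the corollary applies. For $k=3$, (M4) merges any family of signs whose sum is nonzero modulo $3$ to the sign congruent to that sum. So three cases remain: $k=3$ and the sum of $M$ is divisible by $3$; $k=4$ and $m$ is even; $k=5$. In each of them we may assume $1\in M$, the rest of $M$ merges to $-1$, and $M\to\pm(\eps-1)$. There are three possibilities.
\begin{itemize}
\item Some $y_j$ that is not a sign has $|y_j|<\lambda$. By (M3) it has a short merge with a sign $e$. Either $e\in M$, or $k=3$ and $M$ consists of at least three copies of $-e$, two of which merge to $e$. Exchange $y_j$ with an unused member of $M$. The new family merges to a short root.
\item All $|y_j|\geq\lambda$. The corollary applies to one of $\pm(\eps-1)$, unless $k=4$, $n=1$ and $y_1^4=-4$. In that case $m=2$ is in the table. For $m\geq4$ we have $M\to(1+i,1-i)\to2$, and Lemma~\ref{lem:A} applies with $w=1+i$.
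\item One $y_j$ is a sign and another has modulus $\geq\lambda>1$. Then $(y_1,\dots,y_n)$ is realized in type $(1,n-1)$ by the corollary. Insert the pair $(-1,1)$, and split the root $-1$ at $z_1$ into the rest of $M$.
\end{itemize}

\smallskip
\emph{All roots are signs.} Now any $m$ of them may serve as $M$. When $n=1$ we may also merge the whole tuple into two roots with $|w|\geq1$. Both then touch $z_1$ by Lemma~\ref{lem:A}, and we split both.

For $k=5$, two of the signs are equal, and they have a short merge. This gives case (a).

For $k=6$ we have $M\to1$, which settles $n\geq2$. For $n=1$, the cases $s\leq4$ are in the table. If $s\geq5$, merge the tuple to $[1]^5$, and then to the two roots $1+\eps$ and $(1+\eps)+\eps^{-1}=2$. Take $w=\frac2{\sqrt3}e^{i\pi/6}$.

For $k=4$ we have $M\to1$ if $m$ is odd, and $M\to1+i$ if $m$ is even. Let $n=1$. For $m$ even, take $w=1+i$. For odd $m\geq5$, merge the tuple to $[1]^6$, and then to $(2+i,2-i)$. Take $w=(3+4i)/5$. Let $n=2$. Odd $m$ is covered by the corollary, and even $m\geq6$ by inserting a pair in type $(m-1,1)$. For $n\geq3$, Lemma~\ref{lem:B} applies since $H=n/\sqrt2>\sqrt2$. The types left are $(3,1)$, $(2,2)$ and $(4,2)$, which are in the table.

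For $k=3$, the family $M$ merges to a sign or to $\pm(\eps-1)$. For $n\geq4$, Lemma~\ref{lem:B} applies since $H=n/2>\sqrt3$. Let $\Sigma$ be the sum of all the signs modulo $3$.

Let $n=1$. If $\Sigma\neq0$, then $M$ merges either to a sign that is not opposite to $y_1$, or to $\pm(\eps-1)$. In the second case take $w=\sqrt3e^{i\pi/6}$. If $\Sigma=0$ and $s\geq4$, merge the tuple to $(1,1,-1,-1)$ by (M4), and then to $(\eps-1,\eps-1)$. Take $w=e^{i\pi/3}$. The case $\Sigma=0$, $s=3$ is in the table.

Let $n\in\{2,3\}$. Inserting a pair and splitting one of its members adds three equal signs. It adds either $(2,1)$ or $(1,2)$ to the type, as we wish. So if three signs are equal, we can reduce to $n=1$. This succeeds unless $\Sigma=0$ and $s\leq6$, and a tuple with no three equal signs also satisfies these two conditions. Outside the table, three cases remain up to sign. For $([1]^4,-1)$ in type $(2,3)$, use the corollary with $M=(1,1)$. For $([1]^3,[-1]^3)$ in type $(3,3)$, use it with $M=(1,1,-1)$. For the same tuple in type $(4,2)$, insert a pair into $(1,1,-1,-1)$ in type $(3,1)$.
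\end{proof}

\subsection{The general case}\label{sec:end0}
\begin{proof}[Proof of Theorem~\ref{thm:zero}]
We may assume $p+s\geq1$. The case $R=0$ is Lemma~\ref{lem:obs} and Proposition~\ref{prop:res0}. Let $R\neq0$. With two free singularities, the theorem follows from Propositions~\ref{prop:high}, \ref{prop:spor} and~\ref{prop:simple}.

Suppose there are at least three. One of them has an order $a$ that is not a multiple of $k/2$. Collide all the others. By Lemma~\ref{lem:sep}, it suffices to realize $R$ with the new orders. Differentials with these orders are powers of primitive $k'$-differentials, where $k'=k/\gcd(a,k)\geq3$. So Propositions~\ref{prop:high} and~\ref{prop:simple} realize $R$, unless $p=0$ and $(r_j^{k'})$ is in the table for $k'$.

In that case, let $X$ be an infinite cylinder with a marked point if $s=2$. If $s\geq3$, suitable roots are the sides of a convex polygon, with flat angles allowed:
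\begin{itemize}
\item for $k'=3,6$, an equilateral triangle of side $1$ or $2$, a rhombus, or half a regular hexagon;
\item for $k'=4$, half a square, a square, or a $1\times2$ rectangle.
\end{itemize}
Let $X$ be this polygon with half-cylinders attached. In all cases $X$ has residues $R$ and one further point, of order $k(s-2)$.

By Proposition~\ref{prop:res0} with $p=1$, there is a sphere $Y$ with the free singularities of $\mu$ and a residueless pole of order $-ks$. Indeed, if only two free singularities are nondivisible, a third is a zero of order at least $k$. Transplanting $Y$ into $X$ realizes $R$.
\end{proof}

\section{$k$-differentials in genus at least one}\label{sec:genus}

\subsection{Background on connected components}\label{sec:comp}
The index of a closed curve is its total turning divided by $2\pi/k$. In genus one, the \emph{rotation number} is $\rho=\gcd(\mu,\Ind\alpha,\Ind\beta)$, where the simple curves $\alpha,\beta$ form a basis of homology. Equivalently, if $\xi=f\,dz^k$, then $\rho$ is the largest integer such that $f$ is a $\rho$-th power. Thus $\xi$ is primitive exactly when $\gcd(\rho,k)=1$.

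In any genus, the \emph{parity} is defined when the abelian differential on the canonical cover has only even orders. It is the Arf invariant of the quadratic form $\Ind+1 \bmod 2$ on that cover. We quote two facts, neither of which concerns residues.
\begin{itemize}
\item For $\mu\neq\emptyset$, the components of the space of all genus one $k$-differentials with orders $\mu$ correspond bijectively to the divisors $\rho$ of $\gcd(\mu)$, except that $\rho=a$ is omitted when $\mu=(a,-a)$. See \cite[\S4]{Boi15} and \cite{CG22}.
\item For even $k$, the parity is constant on the primitive stratum \cite[Theorem~1.2]{CG22}. For odd $k$, it is defined exactly when all orders are even \cite[Proposition~5.1]{CG22}. In genus one it then equals $\rho$ plus a constant depending on $k$ and $\mu$, modulo $2$ (\cite{CG22}, \cite[Theorem~1.4]{CCLOZ26}).
\end{itemize}

\subsection{Genus one with a single zero}
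Let $a$ be the order of the zero, and suppose that there is a pole. Let $\rho<a$ divide all the orders and be prime to $k$.

\begin{lem}\label{lem:handle}
If $R\neq0$ or some pole is nondivisible, then $R$ is realized with rotation number $\rho$.
\end{lem}
\begin{proof}
Consider the sphere with the same poles and with two zeros of orders $\rho-k$ and $a-\rho-k$. An order $0$ stands for a marked point. Theorem~\ref{thm:zero} realizes $R$ there. In case (ii) we would have $\rho=1$, but no order $1-k$ appears in the table. In case (i) we would have $p\geq1$ and a nondivisible pole, so the second zero would be divisible. But then $a\geq\rho+2kp$, so its order is at least $2kp-k\geq kp$.

Slit a saddle connection between the two zeros, identify its ends, and join the two resulting loops by a finite cylinder. This gives a torus with one zero, of order $a$. The core curve of the cylinder has index $0$. A curve that crosses the cylinder and turns around the first of the old zeros has index $\pm\rho$.
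\end{proof}

\begin{lem}\label{lem:torus0}
If all poles are divisible and $s=0$, then $R=0$ is realized with rotation number $\rho$, except exactly in the two components of Theorem~\ref{thm:one}.
\end{lem}
\begin{proof}
Here $\rho$ divides every $\ell_j$. A curve that crosses an arc once must, after a graft along that arc, go around one end of the slit. Its index changes by $\pm k\tau$.

\smallskip
\emph{The case $\ell_1\geq3$.} We first find an integer $I$ with
\[k/2<I<k\ell_1-k/2,\qquad\gcd(I,k\ell_1)=\rho.\]
Put $N=k\ell_1/\rho$ and $I=\rho u$. Take $u=\frac{N-1}2$, $\frac N2-1$ or $\frac N2-2$, according as $N$ is odd, $0$ or $2$ modulo $4$. Then $u$ is prime to $N$, and $u\geq N/4>N/(2\ell_1)$ unless $N=6$. If $N=6$, then $\ell_1\geq4$, because $\ell_1=3$ would give $k=2\rho$. So again $u>N/(2\ell_1)$. Since $I$ is prime to $k$, we can write $I=e+kx$ with $k/2<e<3k/2$ and $0\leq x\leq\ell_1-2$.

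Slit the plane along two consecutive unit segments that meet at the angle $\varphi=2\pi e/k-\pi$. The four sides of the slit meet at four corners, of angles $2\pi,\varphi,2\pi,2\pi-\varphi$. Glue opposite sides. This gives a torus with one zero and one residueless pole. Add $x_1,\dots,x_4$ planes along rays from the four corners, with $\sum x_i=\ell_1-2$.

A curve that joins two opposite sides around corners of angles $\varphi',\varphi''$ turns by $\varphi'+\varphi''-\pi$. So we get a basis of homology with
\[\Ind\alpha=e+k(x_1+x_2),\qquad\Ind\beta=e+k(x_2+x_3).\]
We can arrange $x_1+x_2=x$ while $x_2+x_3$ takes any value in $[0,\ell_1-2]$. As $\Ind\alpha=I$, it suffices to make $\Ind\beta$ divisible by $\rho$.

For $p=1$, take $\Ind\beta=I$. For $p\geq2$, graft the other poles along the side crossed by $\beta$. As the choices vary, $(\Ind\beta-e)/k$ takes $1+\sum_j(\ell_j-2)\geq\ell_2\geq\rho$ consecutive values. One of them works, since $k$ is prime to $\rho$.

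\smallskip
\emph{The case where all $\ell_j=2$.} Take integers $0<e_1,e_2,e_3<k$ with sum $2k$ and $e_1=k-1$. Remove from the plane a triangle with angles $\delta_i=\pi(k-e_i)/k$. Glue in its mirror image, each side to the corresponding side with its ends exchanged. This is a torus with one zero and a residueless pole of order $-2k$.

The curve that crosses the two sides at the $i$-th corner turns by $2\pi-\delta_i$ outside the triangle and by $-\delta_i$ inside. So it has index $e_i$. Any two of these three curves form a basis. Graft the other $p-1$ poles along sides of the triangle. Each graft changes two indices of our choice by $\pm k$. The first index stays prime to $k$. Hence $\rho=2$ if all three indices are even, and $\rho=1$ otherwise.

For even $k$, only $\rho=1$ is needed, and we take $(e_i)=(k-1,k-1,2)$. For odd $k$, the indices modulo $2$ lie in the group $\{000,011,101,110\}$, and each graft adds any chosen nonzero element. We can start from $000$, with $(k-1,k-1,2)$. For $k\geq5$ we can also start from $011$, with $(k-1,k-2,3)$. So both rotation numbers are reached, except when $k=3$ and $(p,\rho)=(1,1)$ or $(2,2)$.

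\smallskip
\emph{The two obstructions.} Let $k=3$, all $\ell_j=2$ and $p\leq2$. We have just built a residueless differential with the other rotation number. It is therefore enough to show that a primitive residueless differential is unique up to scaling.

The monodromy of its developing map $F$ factors through the abelian fundamental group of the torus, and contains a nontrivial rotation. So it fixes a point, which we take to be $0$. Then $G=F^3$ is an elliptic function of degree $3p$, and it determines the differential $(dG)^3/27G^2$. At the zero, $F$ has local degree $2p+1$, so $G$ cannot vanish there. Hence $G$ is a Belyi map with ramification $([3]^p)$, $([3]^p)$ and $(2p+1,[1]^{p-1})$.

For $p=1$, its dessin is the unique bipartite trivalent map on the torus with two vertices. The automorphisms of this dessin permute its three edges transitively. For $p=2$, one face is a digon. Erasing it, with its two vertices, gives the previous dessin. So the second dessin is obtained by inserting a digon in an edge of the first, and it is unique as well.
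\end{proof}

\subsection{Genus one with several zeros}
\begin{proof}[Proof of Theorem~\ref{thm:one}]
We may assume that there is a pole. The two lemmas settle the case of one zero. Suppose there are several zeros, of total order $a$, and let $\rho$ be the rotation number. Then $\rho<a$, since otherwise all the zeros would be positive multiples of $a\geq k$.

Realize $R$ with a single zero and rotation number $\rho$, and apply Lemma~\ref{lem:sep}. The indices of curves away from the zero do not change, so the rotation number is still $\rho$. This fails only if $k=3$, $R=0$, all poles have order $-6$, and $(p,\rho)=(1,1)$ or $(2,2)$.

In these cases, if some zero has odd order, then $p=\rho=1$. We then separate the zero of the residueless differential with rotation number $2$. If all orders are even, keep the smallest order $a_1$ and collide the other zeros into one of order $a_2$. Six cases remain. We use differentials $f(t)(dt/y)^3$ on the curve $y^2=(t-t_1)(t-t_2)(t-t_3)$. A pole of order $-6$ at a branch point has zero residue, by symmetry.
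\begin{itemize}
\item For $p=1$ and $(a_1,a_2)=(-2,8)$ or $(2,4)$, take $f=(t-t_1)^{a_1/2}(t-t_2)^{a_2/2}$. It is not a square, so $\rho=1$.
\item For $p=2$ and $(-2,14)$ or $(2,10)$, take $f=(t-t_1)^{a_1/2}(t-t_2)^{a_2/2}(t-t_3)^{-3}$. It is $y^2$ times a square, so $\rho=2$.
\item For $p=2$ and $(4,8)$, take the square $f=(t-t_1)^2t^{-6}$, with distinct nonzero $t_i$ such that $1/t_1=3/t_2+3/t_3$. This relation says that the residues above $t=0$ vanish.
\item For $p=2$ and $(6,6)$, pull back the residueless differential with orders $(6,-6)$ by an isogeny of degree $2$. Its function $f$ remains a square and does not become a cube, so $\rho=2$.\qedhere
\end{itemize}
\end{proof}

\subsection{Higher genus and finite area}
\begin{proof}[Proof of Theorems~\ref{thm:two} and~\ref{thm:finite}]
In genus one, the component $\rho=1$ exists unless $\mu=\emptyset$ or $(1,-1)$. In the first case every differential is a $k$-th power, and in the second there is none.

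Let $g\geq2$, and let $\mu'$ be $\mu$ with $g-1$ further entries $-2k$. By Theorem~\ref{thm:one}, there is a primitive $Y$ of genus one with orders $\mu'$ and residues $(R,0,\dots,0)$. We can take $\rho=1$, or $\rho=2$ if $k=3$ and $\mu'=(6,-6)$. At each new pole, transplant $Y$ at a regular point of a large flat torus. The result has genus $g$, orders $\mu$ and residues $R$. It is primitive because its holonomy contains that of $Y$. This proves everything except the assertion on parity for odd $k$ and even orders.

In that case, the gluing circles lift to curves of odd index on the canonical cover. The quadratic form vanishes on such curves, so the Arf invariant is the sum of those of the pieces. Choosing $Y$ with $\rho=1$ and with $\rho=2$ therefore gives both parities.

Since $\mu$ contains a pole, Theorem~\ref{thm:one} allows both choices unless $k=3$, $g=2$, $\mu=(12,-6)$ and $R=0$. In this last case, take $X$ residueless in $\Omega^3\mathcal M_1(6,-6)$. At its zero, transplant a residueless $Y$ from $\Omega^3\mathcal M_1(12,-12)$. Theorem~\ref{thm:one} provides such a $Y$ with $\rho=1$ and with $\rho=2$, and the same additivity gives both parities.
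\end{proof}

\end{document}
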